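# Even Clifford algebras and the classification of degenerate quadratic forms in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Venkata Balaji proved that, over any scheme, the even Clifford algebra classifies line-bundle-valued ternary quadratic forms up to twisted similarity, and he described the algebras that occur. We extend both statements to all higher ranks, over any scheme and without inverting 2. In rank 4 the algebra alone classifies forms whose polar form is nowhere zero, and we characterise these algebras intrinsically. In rank $n\ge5$ the algebra with its standard filtration classifies all forms, and every filtered deformation of an even exterior algebra occurs. Examples show that neither the hypothesis in rank 4 nor the filtration in higher rank can be dropped.

## 1. Introduction

A *quadratic form of rank $n$* on a scheme $X$ is a triple $(V,q,L)$, where $V$ is a vector bundle of rank $n$, $L$ is a line bundle, and $q:V\to L$ is quadratic. No nondegeneracy is assumed. The polar form is $b_q(x,y)=q(x+y)-q(x)-q(y)$.

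A form is *twisted similar* to $(V,q,L)$ if it is isomorphic to $(V\otimes J,q\otimes J,L\otimes J^2)$ for some line bundle $J$. These classes are the orbits of the group $\mathrm{T\text{-}Disc}(X)$ of [B].

The even Clifford algebra $C_0(q)$ of [BK] depends only on the twisted similarity class. It carries the reversal involution $\tau$. It also carries a filtration, in which $F_i$ is spanned by the even products of at most $2i$ vectors, and
$$\operatorname{gr}C_0(q)=\Lambda^{\rm ev}(V,L):=\bigoplus_i\Lambda^{2i}V\otimes L^{-i}.$$

### Previous results

**Rank 3.** The main theorem of [B] says that $C_0$ is a bijection from twisted similarity classes of ternary forms to isomorphism classes of specialisations of rank 4 Azumaya algebras. These are the algebras that are locally even Clifford algebras. The semiregular case is due to Knus [K]. Voight [V], extending Gross–Lucianovic [GL], characterised the image by means of standard involutions and constructed an explicit inverse. Chan–Ingalls [CI] related the correspondence to conic bundles.

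**Rank 2.** Mondal and Venkata Balaji [MB] classify forms by $C_0$ together with the Clifford bimodule.

**Rank 4.** The nonsingular case is the exceptional isomorphism $A_1^2=D_2$. See [KMRT, 15.7] over fields and Gille–Neher–Ruether [GNR] over schemes. For degenerate forms over schemes, the strongest result I know is that of Auel–Parimala–Suresh [APS]. They classify quadric surface bundles by Azumaya quaternion algebras on a double cover, under these assumptions:

- the base is regular and integral of dimension at most 2;
- 2 is invertible;
- the fibres have corank at most 1 and the discriminant divisor is regular.

Related correspondences for lattices over rings of integers appear in [KN] and [AF].

**Rank $\ge5$.** I know of no such classification for degenerate forms. It is classical that the $\mathbb Z/2$-graded filtered deformations of the *full* exterior algebra are Clifford algebras (see [CV]). In that setting $V$ lies in the algebra and $q(v)=v^2$. The even algebra does not contain $V$.

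### New results

A *quadric bundle of rank $n$* is a triple $(P,M,s)$, where $P\to X$ is a Severi–Brauer scheme of relative dimension $n-1$, $M$ is a line bundle of degree 2 on the geometric fibres, and $s\in H^0(P,M)$ is any section. A form gives the quadric bundle $(\mathbb P(V),\mathcal O(2)\otimes L,q)$. Twisted similarity classes of forms are exactly the isomorphism classes of quadric bundles whose Brauer class $[P]$ is zero (§2).

**Theorem A.** *Let $X$ be any scheme and let $n\ge5$.*

1. *The functor $(C_0,F)$ is an equivalence from the groupoid of quadric bundles of rank $n$ to the groupoid of filtered $\mathcal O_X$-algebras whose associated graded algebra is étale locally isomorphic to $\Lambda^{\rm ev}\mathcal O^n$.*
2. *It induces a bijection from twisted similarity classes of forms of rank $n$ to isomorphism classes of filtered algebras $A$ with $\operatorname{gr}A\cong\Lambda^{\rm ev}(V,L)$ for some $V$ of rank $n$ and some $L$.*
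3. *The scheme of associative multiplications on $\Lambda^{\rm ev}\mathbb Z^n$ that have unit $1$ and agree with $\wedge$ modulo terms of lower degree is an affine space. After any base change, the separable algebras are schematically dense in it.*

By part 3, the algebras in Theorem A are specialisations of algebras that are Azumaya over their centres, as in [B]. Unlike in rank 3, this property is automatic. Our proof of full faithfulness also covers $n=3$, where the filtration carries no information, and so recovers the bijection of [B].

Now let $A$ be an $\mathcal O_X$-algebra that is locally free of rank 8. An $\mathcal O_X$-linear anti-automorphism $\sigma$ with $\sigma^2=1$ is *admissible* if there is a central subalgebra $Z$, which is a rank 2 subbundle of $A$, such that:

- $a\sigma(a)\in Z$ for all local sections $a$;
- the quadratic form $Q:A\to Z/\mathcal O_X$, $Q(a)=a\sigma(a)\bmod\mathcal O_X$, has perfect polar form.

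**Theorem B.** *Let $X$ be any scheme.*

1. *The functor $(C_0,\tau)$ is an equivalence from the groupoid of rank 4 quadric bundles with nowhere vanishing polar form to the groupoid of rank 8 algebras with noncommutative fibres equipped with an admissible involution.*
2. *Two such quadric bundles are isomorphic if and only if their even Clifford algebras are isomorphic as $\mathcal O_X$-algebras. In particular, the algebra alone classifies quaternary forms with nowhere vanishing polar form up to twisted similarity.*
3. *Let $X$ be integral and let $q,q'$ be quaternary forms. Suppose that $b_q$ has generic rank at least 2, or that $q\ne0$ and 2 is invertible on $X$. If $C_0(q)\cong C_0(q')$ as algebras, then $q$ and $q'$ are twisted similar.*

When 2 is invertible, the hypothesis in parts 1 and 2 says only that $\{s=0\}$ is a flat family of quadric surfaces. Pairs of planes and double planes are allowed, and the discriminant may vanish identically. Part 3 also allows $q$ to vanish along a closed subset.

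The algebras of [APS] and [GNR] are special cases. Indeed, conjugation on an Azumaya quaternion algebra over any quadratic algebra $Z$ is admissible, because the reduced norm is nonsingular over $Z$ and the product pairing $Z\times Z\to Z/\mathcal O_X$ is perfect. Thus Theorem B removes the restrictions of [APS] on regularity, dimension, characteristic and discriminant, and it extends the classification beyond corank 1.

## 2. Conventions

Filtrations are increasing and exhaustive, with $F_{-1}=0$, $F_0=\mathcal O_X\cdot1$ and $F_iF_j\subset F_{i+j}$. The *symbol* $\bar a$ of $a\in F_1$ is its class in $F_1/F_0$.

**Presentation.** For a form $q:R^n\to R$, the algebra $C_0(q)$ is generated by elements $[x,y]=xy$, bilinear in $x,y$, subject to
$$[x,x]=q(x),\qquad [x,y][y,z]=q(y)[x,z].\tag{1}$$
See [A, Prop. 1.1].

**Quadric bundles.** A *similarity* $(h,l):q\to q'$ consists of isomorphisms $h:V\to V'$ and $l:L\to L'$ with $q'h=lq$. Locally it induces $xy\mapsto l^{-1}h(x)h(y)$ on $C_0$.

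The automorphism group scheme of $(\mathbb P^{n-1},\mathcal O(2))$ is $(\mathrm{GL}_n\times\mathbb G_m)/\{(t,t^2)\}$. Hence isomorphisms between the quadric bundles of $q$ and $q'$ are the sections of the sheaf of similarities modulo the pairs $(t,t^2)$. The local lifts of such a section form a $\mathbb G_m$-torsor, which provides the line bundle $J$ of a twisted similarity.

A quadric bundle comes from a form exactly when $[P]=0$. This always holds étale locally. It holds globally for odd $n$, because $[P]$ is killed by both 2 and $n$.

Quadric bundles satisfy étale descent, since $M$ is relatively ample. The pairs $(t,t^2)$ act trivially on $C_0$, so $C_0$, $F$ and $\tau$ are defined for every quadric bundle. To prove our equivalences it therefore suffices to prove full faithfulness for forms, and essential surjectivity étale locally.

**Generic vectors.** For $V=R^n$, *generic vectors* $x,y,z,w$ are vectors whose coordinates are independent variables of a polynomial ring $S$ over $R$. We use McCoy's theorem: a polynomial whose coefficients generate the unit ideal is a nonzerodivisor. In particular, minors of generic vectors are nonzerodivisors. After inverting a maximal minor, a set of at most $n$ generic vectors becomes part of a basis.

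For $n=4$ we identify $\Lambda^4V$ with $R$. We write $\operatorname{Pf}=p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}$ for the Pfaffian on $\Lambda^2V$. Its polar form is the wedge product.

## 3. Filtered deformations of the even exterior algebra

Let $V=R^n$ with $n\ge4$, and let $A$ be a filtered $R$-algebra with a fixed identification $\operatorname{gr}A=\Lambda^{\rm ev}V$. Choose a linear section $\iota:\Lambda^2V\to F_1$ of the symbol map.

For generic vectors, the product $\iota(x\wedge y)\,\iota(y\wedge z)$ has class zero in $\operatorname{gr}_2$, so it lies in $F_1$. Let $m(x,y,z)$ be its symbol. This is a $\Lambda^2V$-valued polynomial of multidegree $(1,2,1)$.

Compute the class of $\iota(x\wedge y)\,\iota(y\wedge z)\,\iota(z\wedge w)$ in $\operatorname{gr}_2$ in two ways. This gives
$$m(x,y,z)\wedge z\wedge w=x\wedge y\wedge m(y,z,w).\tag{2}$$
Consider the following condition on $m=m(x,y,z)$:
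$$m\wedge x\wedge y=m\wedge y\wedge z=m\wedge x\wedge z=0.\tag{$*$}$$

**Proposition 3.1.** *Condition $(*)$ always holds if $n\ge5$. If $n\ge4$ and $(*)$ holds, there are a quadratic form $q$ on $V$ and a filtered isomorphism $C_0(q)\to A$ inducing the identity on $\Lambda^{\rm ev}V$. Moreover, $m\equiv q(y)\,x\wedge z$ modulo $x\wedge y$ and $y\wedge z$.*

This recipe for $q$ is a higher-rank analogue of the canonical exterior form of [GL] and [V].

*Proof.* **Step 1: condition $(*)$.** Let $n\ge5$. Wedging (2) with $x$, with $y$ and with $z$ gives
$$m(x,y,z)\wedge x\wedge z\wedge w=0,\qquad m(x,y,z)\wedge y\wedge z\wedge w=0,\qquad x\wedge y\wedge z\wedge m(y,z,w)=0.$$
Since $n\ge5$, an element of $\Lambda^4$ whose product with every vector vanishes is zero. So we may cancel $w$ in the first two identities and $x$ in the third. After renaming the variables in the third, we obtain $(*)$.

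**Step 2: the shape of $m$.** Now let $n\ge4$ and assume $(*)$. Let $\Delta$ and $\Delta'$ be the minors of $(x,y,z)$ in the coordinates $1,2,3$ and $2,3,4$. After inverting either minor, $x,y,z$ extend to a basis. In that basis, $(*)$ says that
$$m=\alpha\,x\wedge y+\beta\,y\wedge z+\gamma\,x\wedge z.$$
The coefficients are unique, so they lie in $S[1/\Delta]\cap S[1/\Delta']$.

In lexicographic order, $\Delta$ and $\Delta'$ have the coprime monic leading terms $x_1y_2z_3$ and $x_2y_3z_4$. They therefore form a regular sequence, and the intersection is $S$.

Comparing multidegrees, $\alpha=\alpha(y,z)$ and $\beta=\beta(x,y)$ are bilinear forms, and $\gamma=q(y)$ is a quadratic form. Substitution in (2) gives
$$\bigl(\alpha(y,z)-\beta(y,z)\bigr)\,x\wedge y\wedge z\wedge w=0.$$
Thus $\alpha$ and $\beta$ are the same bilinear form.

**Step 3: the Clifford relations.** Put $[x,y]=\iota(x\wedge y)-\alpha(x,y)$. By Step 2, the product $[x,y][y,z]$ has symbol $q(y)\,x\wedge z$. Hence
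$$[x,y][y,z]=q(y)[x,z]+\delta(x,y,z)$$
for a scalar polynomial $\delta$. The two bracketings of $[x,y][y,z][z,w]$ now have symbols
$$q(y)q(z)\,x\wedge w+\delta(x,y,z)\,z\wedge w\qquad\text{and}\qquad q(y)q(z)\,x\wedge w+\delta(y,z,w)\,x\wedge y.$$
Equating them and wedging with $x\wedge y$ gives $\delta=0$.

Setting $x=y$ gives $[y,y][y,z]=q(y)[y,z]$. Since $[y,y]$ is a scalar, taking symbols shows that $[y,y]=q(y)$.

So the relations (1) hold, and we obtain a filtered homomorphism $C_0(q)\to A$. It is the identity on $\operatorname{gr}_1$, hence on all of $\operatorname{gr}$. It is therefore an isomorphism. ∎

**Lemma 3.2.** *Let $q,q'$ be forms on $R^n$, with $n\ge3$. If a filtered isomorphism $\varphi:C_0(q')\to C_0(q)$ is the identity on $\operatorname{gr}_1$, then $q'=q$ and $\varphi=\mathrm{id}$.*

*Proof.* We have $\varphi(xy)=xy+\rho(x,y)$ for a bilinear form $\rho$. Apply $\varphi$ to the second relation in (1) and take symbols:
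$$q(y)\,x\wedge z+\rho(y,z)\,x\wedge y+\rho(x,y)\,y\wedge z=q'(y)\,x\wedge z.$$
For generic $x,y,z$ the three bivectors are linearly independent. So $\rho=0$ and $q=q'$. ∎

## 4. Isomorphisms, and the proof of Theorem A

The next lemma is a version over local rings of Chow's theorem on automorphisms of Grassmannians [Ch]. In characteristic 2 every bivector has square zero, so decomposable bivectors cannot be recognised by their squares.

**Lemma 4.1.** *Let $(R,\mathfrak m)$ be local and $V=R^n$, with $n\ge3$. Let $g\in\mathrm{GL}(\Lambda^2V)$ come from a graded automorphism of $\Lambda^{\rm ev}V$. If $n=4$, assume that $g$ multiplies $\operatorname{Pf}$ by a unit. Then one of the following holds:*

- *(a) $g=c\,\Lambda^2h$ for some $c\in R^\times$ and $h\in\mathrm{GL}(V)$.*
- *(b) $n=4$, and for each unimodular $v\in V$ there is a rank 3 summand $H\subset V$ with $g(v\wedge V)=\Lambda^2H$.*

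*Proof.* For $n=3$, (a) follows from $\Lambda^2V=V^*\otimes\det V$. So let $n\ge4$. Call a bivector *pure* if it equals $f_1\wedge f_2$ for some basis $(f_i)$. Pure bivectors satisfy the Plücker relations in every basis.

**Step 1: $g$ preserves purity.** In a suitable basis, any unimodular bivector has the form
$$u=f_1\wedge f_2+u',\qquad u'\in\Lambda^2W,\quad W=\langle f_3,\dots,f_n\rangle.$$
For $n=4$ it follows that $u$ is pure exactly when $\operatorname{Pf}(u)=0$.

Let $n\ge5$ and $r=\binom{n-2}2$. The map $u\wedge-:\Lambda^2V\to\Lambda^4V$ is the direct sum of two copies of $u'\wedge-:W\to\Lambda^3W$ and a map
$$R\,f_1\wedge f_2\oplus\Lambda^2W\longrightarrow (f_1\wedge f_2\wedge\Lambda^2W)\oplus\Lambda^4W$$
containing an identity block of size $r$. Since $W$ has rank at least 3, each coordinate of $u'$ is, up to sign, an $(r+1)$-minor of $u\wedge-$. Conversely, all these minors vanish when $u$ is pure. So $u$ is pure exactly when they vanish.

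In both cases $g$ preserves the criterion.

**Step 2: the image of $v\wedge V$.** Extend $v=e_1$ to a basis $(e_i)$, and put $a_i=g(e_1\wedge e_i)$ for $i\ge2$. The $a_i$ are pure, independent modulo $\mathfrak m$, and have pairwise product zero.

Write $a_2=f_1\wedge f_2$. Since $a_2\wedge a_3=0$,
$$a_3=c\,f_1\wedge f_2+f_1\wedge w_1+f_2\wedge w_2,\qquad w_1,w_2\in\langle f_3,\dots,f_n\rangle.$$
By independence we may assume that $w_1$ is unimodular. The Plücker relations give $w_1\wedge w_2=0$, so $w_2=tw_1$ for some $t$. Then
$$a_2=(f_1+tf_2)\wedge f_2,\qquad a_3=(f_1+tf_2)\wedge(cf_2+w_1).$$
After a change of basis we therefore have $a_2=f_1\wedge f_2$ and $a_3=f_1\wedge f_3$. Put $H=\langle f_1,f_2,f_3\rangle$.

For $i\ge4$, the element $a_i$ kills $a_2$ and $a_3$, so $a_i=f_1\wedge w_i+c_i\,f_2\wedge f_3$ for some $w_i\in V$ and $c_i\in R$. The Plücker relations give $c_iw_i\in H$. There are two cases.

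- Some $c_i$ is a unit. Then $a_2,a_3,a_i$ form a basis of $\Lambda^2H$. This module is its own annihilator in $\Lambda^2V$, so it contains every $a_j$. Hence $n=4$ and $g(v\wedge V)=\Lambda^2H$.
- No $c_i$ is a unit. By independence, each $w_i$ with $i\ge4$ is unimodular modulo $H$. So every $c_i$ is zero, and $g(v\wedge V)=f_1\wedge V$.

Let $n=4$ and reduce modulo $\mathfrak m$. Two spaces of the form $v\wedge V$ meet in dimension 1 or 3, whereas $f\wedge V$ and $\Lambda^2H$ meet in dimension 0 or 2. So the same case occurs for all $v$. The first case gives (b).

**Step 3: construction of $h$.** In the remaining case, $g(e_i\wedge V)=f_i\wedge V$ for a basis $(e_i)$ and some unimodular vectors $f_i$. These are pairwise independent modulo $\mathfrak m$. Taking intersections gives
$$g(e_i\wedge e_j)=c_{ij}\,f_i\wedge f_j,\qquad c_{ij}=c_{ji}\in R^\times.$$
Since $g$ is surjective, $(f_i)$ is a basis. Since $g$ extends to $\Lambda^4V$, we have $c_{ij}c_{kl}=c_{ik}c_{jl}$ for distinct indices.

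Rescale $f_2,\dots,f_n$ so that all $c_{1j}=1$. Then $c_{kl}=c_{jl}$ for distinct $j,k,l\ge2$, so all these constants equal a single unit $c$. Define $h(e_1)=c^{-1}f_1$ and $h(e_j)=f_j$ for $j\ge2$. Then $g=c\,\Lambda^2h$. ∎

**Proposition 4.2.** *Let $q,q'$ be forms of rank $n\ge3$ on $X$, and let $\varphi:C_0(q)\to C_0(q')$ be a filtered isomorphism. If $n=4$, assume that $\operatorname{gr}_1\varphi$ locally multiplies $\operatorname{Pf}$ by a unit, and that $q$ is nonzero over each local ring of $X$. Then $\varphi$ is induced by a unique isomorphism of quadric bundles.*

*Proof.* For uniqueness, suppose that $l^{-1}\Lambda^2h=\mathrm{id}$. Then $h$ preserves each coordinate plane, hence each coordinate line. Its diagonal entries satisfy $t_it_j=l$ for $i\ne j$. Since $n\ge3$, we get $(h,l)=(t,t^2)$.

By uniqueness and finite presentation, it suffices to prove existence over a local ring. Apply Lemma 4.1 to $g=\operatorname{gr}_1\varphi$.

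Suppose (b) holds. The preimage of $\Lambda^2H$ in $F_1C_0(q')$ is the subalgebra $C_0(q'|_H)$. So the preimage of $v\wedge V$ in $F_1C_0(q)$ is a subalgebra for every unimodular $v$. Choose $x,z$ so that $x,v,z$ are part of a basis. The identity $(xv)(vz)=q(v)\,xz$ forces $q(v)=0$. Hence $q=0$, contrary to the hypothesis.

Therefore $g=l^{-1}\Lambda^2h$ for some $h$ and $l$. Put $q''=l^{-1}q'h$. The similarity $(h,l):q''\to q'$ induces $g$ on $\operatorname{gr}_1$. By Lemma 3.2, $q''=q$ and $\varphi=C_0(h,l)$. ∎

For $n=3$, every algebra isomorphism is filtered and $[P]$ always vanishes. So Proposition 4.2 and descent give the bijection of [B].

*Proof of Theorem A.* Proposition 4.2 gives full faithfulness, and Proposition 3.1 gives local essential surjectivity. This proves part 1 and the injectivity in part 2.

Suppose an identification $\operatorname{gr}A=\Lambda^{\rm ev}(V,L)$ is given. Proposition 3.1 provides Zariski local forms $V\to L$ and local isomorphisms of their even Clifford algebras with $A$. By Lemma 3.2 these agree on overlaps. This proves the surjectivity in part 2.

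For part 3, identify each $C_0(q)$ with $\Lambda^{\rm ev}R^n$ as a module by means of ordered monomials. Let $G$ be the group scheme of filtered linear automorphisms that are the identity on $\operatorname{gr}$. As a scheme, $G$ is an affine space. By Proposition 3.1 and Lemma 3.2, each multiplication in question is the transport of that of $C_0(q)$ by some $\psi\in G(R)$, for a unique pair $(q,\psi)$. So the scheme of multiplications is $\mathbb A^{n(n+1)/2}\times G$.

The algebra $C_0(q)$ is separable wherever the discriminant, or the half-discriminant for odd $n$, is invertible [K, Ch. IV]. This polynomial is primitive over $\mathbb Z$, hence a nonzerodivisor over every ring. Schematic density follows. ∎

## 5. Rank four: proof of Theorem B(1)

Let $\sigma$ be admissible, and put $N(a)=a\sigma(a)$ and $T(a)=a+\sigma(a)$. Polarisation shows that $T(a)\in Z$ and that admissibility is stable under base change. Since $Z$ is central,
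$$\sigma(a)a=N(a),\qquad N(aa')=N(a)N(a'),\qquad a^2-T(a)a+N(a)=0.$$
The polar form of $Q$ is $T(a\sigma(a'))\bmod\mathcal O_X$. It is perfect, so $Z$ is spanned by $1$ and the norms. Thus $Z$ is determined by $\sigma$ and is fixed pointwise by it.

**Lemma 5.1.** *Let $q$ have rank 4. A fibre of $C_0(q)$ is commutative exactly when $b_q$ vanishes at that point. If $b_q$ vanishes nowhere, then $\tau$ is admissible and $F_1=1^\perp$ for $Q$. Locally, $Q$ induces a unit multiple of $\operatorname{Pf}$ on $F_1/F_0$.*

*Proof.* Write $b=b_q$. In the full Clifford algebra, $xy\cdot v-v\cdot xy=b(y,v)x-b(x,v)y$. So $C_0(q)$ is commutative if $b=0$. In general, the commutator of $xy$ and $zw$ has symbol
$$b(y,z)\,x\wedge w-b(x,z)\,y\wedge w+b(y,w)\,z\wedge x-b(x,w)\,z\wedge y.$$
For generic vectors this is nonzero if $b\ne0$.

For the remaining assertions, first take the universal form, over the polynomial ring $R_0$ on its coefficients over $\mathbb Z$. Put $b_{ij}=b(e_i,e_j)$, $\omega=e_1e_2e_3e_4$ and $\zeta=\omega+\tau(\omega)$. Modulo scalars,
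$$\zeta\equiv2\omega-b_{34}e_1e_2+b_{24}e_1e_3-b_{23}e_1e_4-b_{14}e_2e_3+b_{13}e_2e_4-b_{12}e_3e_4.\tag{3}$$
Over the fraction field, an orthogonal basis shows that $C_0$ is a quaternion algebra over its two-dimensional centre, with conjugation $\tau$. So $\zeta$ and all $a\tau(a)$ are central.

The coefficients in (3) have no common factor. Hence the centre over $R_0$ is $Z=R_0\oplus R_0\zeta$. We can therefore write $a\tau(a)=r(a)+Q(a)\zeta$, with quadratic forms $r$ and $Q$ over $R_0$.

Let $\lambda(a)$ be the coefficient of $\omega$ in $a$. Since $a+\tau(a)$ is a scalar for $a\in F_1$, we have $a+\tau(a)\equiv\lambda(a)\zeta$ modulo scalars for all $a$. So the polar form of $Q$ is $\lambda(a\tau(a'))$. On $\operatorname{gr}$ it induces the wedge pairing up to signs, so it is perfect. Also $1^\perp=\ker\lambda=F_1$.

For $u\in F_1$, the class of $u\tau(u)$ in $\operatorname{gr}_2$ is $-2\operatorname{Pf}(\bar u)$, and the class of $\zeta$ is 2. Hence $Q(u)=-\operatorname{Pf}(\bar u)$.

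All these identities specialise to any ring. By (3), $Z$ specialises to a rank 2 subbundle if $b_q$ vanishes nowhere. ∎

**Full faithfulness.** An isomorphism commuting with the involutions preserves $Z$ and locally multiplies $Q$ by a unit. By Lemma 5.1, it is filtered and multiplies $\operatorname{Pf}$ by a unit. Proposition 4.2 applies.

**Essential surjectivity.** Let $A$ have noncommutative fibres and an admissible involution $\sigma$. All data are finitely presented, so we may work over a strictly henselian local ring $R$, with residue field $\kappa$. Identify $Z/R$ with $R$.

*The filtration.* Put $\lambda=T\bmod R$, and set
$$F_0=R,\qquad F_1=\ker\lambda=1^\perp,\qquad F_2=A.$$
The vector $1$ is unimodular and isotropic. So $\lambda$ is surjective, and $Q$ induces a nonsingular form of rank 6 on $F_1/R$. Over a strictly henselian ring such a form is hyperbolic. Choose an isometry $F_1/R\cong(\Lambda^2V,-\operatorname{Pf})$, where $V=R^4$.

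For $u,u'\in F_1$, the polar form of $Q$ takes the value $\lambda(u\sigma(u'))=-\lambda(uu')$. Hence $\lambda(uu')=\bar u\wedge\bar u'$, and $\operatorname{gr}A=\Lambda^{\rm ev}V$. We will arrange that $(*)$ holds.

*Consequences of the norm.* Put $a=\iota(x\wedge y)$ and $a'=\iota(y\wedge z)$. Then $aa'\in F_1$ has symbol $m$. Both $a$ and $a'$ are isotropic for $Q$, so their norms are scalars. The identities
$$\sigma(a)\cdot aa'=N(a)a',\qquad aa'\cdot\sigma(a')=N(a')a,\qquad N(aa')=N(a)N(a')$$
give, respectively,
$$x\wedge y\wedge m=0,\qquad m\wedge y\wedge z=0,\qquad\operatorname{Pf}(m)=0.$$
After inverting $D=\det(x,y,z,w)$, these say that
$$m=\alpha\,x\wedge y+\beta\,y\wedge z+\gamma\,x\wedge z+\varepsilon\,y\wedge w,\qquad\gamma\varepsilon=0.$$
So the polynomials
$$\Gamma=m\wedge y\wedge w=-\gamma D,\qquad E=m\wedge x\wedge z=-\varepsilon D$$
satisfy $\Gamma E=0$ in $S$. Condition $(*)$ is equivalent to $E=0$.

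*Choice of the isometry.* The reductions of $\Gamma$ and $E$ over $\kappa$ are not both zero. Otherwise Proposition 3.1 would give $A\otimes\kappa\cong C_0(0)$, which is commutative.

Suppose the reduction of $E$ is nonzero. Since $\kappa$ is infinite, $\varepsilon$ takes a unit value at some basis $x_0,y_0,z_0,w_0$ of $V$. Consider the automorphism of $\Lambda^2V$ that exchanges $x_0\wedge z_0$ with $y_0\wedge w_0$ and fixes the other four basis bivectors. It preserves $\operatorname{Pf}$. Change our isometry by this automorphism, and transport $\iota$ accordingly. This exchanges the values of $\gamma$ and $\varepsilon$ at the chosen basis.

We may therefore assume that $\Gamma$ has nonzero reduction. Then $\Gamma$ is a nonzerodivisor by McCoy's theorem, so $E=0$. Proposition 3.1 gives $A\cong C_0(q)$. By Lemma 5.1, $b_q$ vanishes nowhere.

*The involution.* Let $u=e_ie_j$ with $i\ne j$. Then $T(u)$ and $N(u)$ are scalars. Compare the equations
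$$u^2-T(u)u+N(u)=0,\qquad u^2-b_q(e_i,e_j)u+q(e_i)q(e_j)=0.$$
Since $1$ and $u$ are independent, $T(u)=b_q(e_i,e_j)$, and so $\sigma(u)=\tau(u)$. These elements generate $A$, so $\sigma=\tau$. This proves Theorem B(1). ∎

**Remark.** The inverse functor has a geometric description through the Klein correspondence. The Lagrangian subbundles of $(A,Q)$ containing $1$ form two families. One consists entirely of subalgebras, the $C_0(q|_H)$. The other is $P$, and the quadric is the locus of subalgebras in it.

## 6. Rank four: forgetting the involution

The involution need not be unique. For a quaternary form of rank one over a field of characteristic not 2, $C_0$ is an exterior algebra on generators $x_1,x_2,x_3$. The automorphism sending $x_1$ to $x_1+x_1x_2x_3$ and fixing $x_2,x_3$ does not commute with $\tau$. We show that any two admissible involutions are nevertheless canonically conjugate.

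In the next two lemmas, $A=C_0(q)$ with $q$ of rank 4 and $b_q$ nowhere zero, and $\sigma$ is any admissible involution on $A$.

**Lemma 6.1.** *On the open set where $b_q$ has rank at least 2, we have $\sigma=\tau$.*

*Proof.* Over the strict henselisation at a point of this set, $q$ has a nonsingular binary summand, which is hyperbolic. Choose a basis with $q(e_1)=q(e_2)=0$ and $b_q(e_1,e_2)=1$, and with $e_3,e_4$ orthogonal to $e_1,e_2$.

Then $p=e_1e_2$ and $p'=e_2e_1=1-p$ are idempotents. The Peirce components are
$$pAp=\langle p,\,pe_3e_4\rangle,\qquad p'Ap'=\langle p',\,p'e_3e_4\rangle,$$
$$pAp'=\langle e_1e_3,\,e_1e_4\rangle,\qquad p'Ap=\langle e_2e_3,\,e_2e_4\rangle.$$

The idempotents $p$ and $\sigma(p)$ commute. So $c=p\sigma(p)$ is a central idempotent in $pAp$, and it kills $pAp'$. Write $c=p(\alpha+\beta e_3e_4)$. From $c\,e_1e_4=0$ we get $\alpha=0$. From $c\,e_1e_3=0$ we then get $\beta e_1e_3e_4e_3=0$. Hence
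$$c=c^2=-\beta\,(\beta e_1e_3e_4e_3)\,e_2e_4=0.$$
By symmetry $p'\sigma(p')=0$. Together these give $\sigma(p)=p'$.

It follows that $\sigma$ preserves $pAp'$ and $p'Ap$. For $a$ in either component, $a+\sigma(a)$ lies in that component and commutes with $p$, so it is zero. Thus $\sigma$ and $\tau$ agree on $p$, on $pAp'$ and on $p'Ap$. These generate $A$. ∎

**Lemma 6.2.** *If 2 is invertible, then $\theta=\frac12(1+\sigma\tau)$ is an algebra automorphism of $A$ with $\theta\tau=\sigma\theta$. Its inverse is $\frac12(1+\tau\sigma)$.*

*Proof.* The identity $\theta\tau=\sigma\theta$ is immediate. For the rest we may work over a local ring $R$. In this proof $[\,,]$ denotes the commutator, and $a\circ a'=aa'+a'a$.

Let $A=Z\oplus U=Z'\oplus U'$ be the decompositions into the $+1$ and $-1$ eigenspaces of $\tau$ and $\sigma$. Here $Z$ and $Z'$ are the two central quadratic subalgebras. Each decomposition is orthogonal for its own form $Q$. Hence $\circ$ induces perfect pairings $U\times U\to Z/R$ and $U'\times U'\to Z'/R$. Since $Z$ and $Z'$ are central, every commutator lies in $U\cap U'$.

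After rescaling $q$, choose $e$ with $q(e)=-1$. Let $w_1,w_2,w_3$ be a basis of $W=e^\perp$, and put
$$x_i=ew_i,\qquad d_{ij}=[x_i,x_j]=[w_i,w_j].$$
The $x_i$ and the $d_{ij}$ with $i<j$ form a basis of $U$, and $x_i\circ x_j\in R$. Write
$$x_i=c_i+y_i,\qquad c_i\in Z',\quad y_i\in U'.$$
Then $d_{ij}=[y_i,y_j]$.

**Step 1: the $y_i$ and $d_{ij}$ form a basis of $U'$.** It suffices to check independence over the residue field. A linear relation gives a central element $ew+d$, with $w\in W$ and $d$ in the span of the $d_{ij}$. For $w'\in W$, its commutator with $ew'$ is $[w,w']+e[d,w']$. The first term lies in the span of the $d_{ij}$, and the second lies in $eW$. So $[w,w']=0$ for all $w'$. This forces $w=0$, and the relation is trivial.

**Step 2: $c_iU'=0$.** The $U'$-component of $x_i\circ x_j\in R$ vanishes, so
$$c_iy_j=-c_jy_i.\tag{4}$$
The expression $(c_iy_j)\circ y_k=c_i(y_j\circ y_k)$ is thus skew in $i,j$ and symmetric in $j,k$. Hence it is zero.

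Also $y_j\circ d_{jk}=[y_j^2,y_k]=0$, because $y_j^2$ is central. If $i\ne j$, every pair $\{k,l\}\subset\{1,2,3\}$ contains $i$ or $j$. So (4) gives $(c_iy_j)\circ d_{kl}=0$. If $i=j$, then $c_iy_i=0$ directly by (4).

By Step 1 and perfectness, all $c_iy_j$ are zero. Then $c_id_{jk}=[c_iy_j,y_k]=0$ as well.

**Step 3: $Z=Z'$, $c_ic_j=0$ and $c_iU=0$.** By Step 2, the element $x_1\circ d_{23}=y_1\circ d_{23}$ lies in $Z\cap Z'$. Its class in $\operatorname{gr}_2$ is $4\,e\wedge w_1\wedge w_2\wedge w_3$, so it generates $Z/R$. Hence $Z\subset Z'$. Both are summands of rank 2, so they are equal.

Now $c_ix_j=c_ic_j$ lies in $U\cap Z=0$. Together with $c_id_{jk}=0$, this proves Step 3.

**Step 4: conclusion.** The map $\theta$ is the identity on $Z$, and on $U$ it is the projection onto $U'$ along $Z$. It is therefore a $Z$-linear bijection with the stated inverse.

For $u\in U$, the difference $u-\theta(u)$ is a linear combination of the $c_i$. By Step 3, $\theta(u)\theta(u')=uu'$ for $u,u'\in U$. On the other hand,
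$$uu'=\tfrac12\,u\circ u'+\tfrac12[u,u']\in Z+(U\cap U'),$$
and $\theta$ fixes this submodule pointwise. So $\theta$ is multiplicative. ∎

*Proof of Theorem B(2).* Let $\varphi:A'\to A$ be an isomorphism of the two even Clifford algebras, and put $\sigma=\varphi\tau'\varphi^{-1}$. Lemmas 6.1 and 6.2 are étale local statements, so they apply to quadric bundles.

At a point of residue characteristic 2, the polar form is alternating and nonzero, so it has rank at least 2. Thus $X$ is covered by $X[\frac12]$ and the open set $X_2$ of Lemma 6.1.

Define $\theta=\frac12(1+\sigma\tau)$ on $X[\frac12]$ and $\theta=\mathrm{id}$ on $X_2$. These agree on the overlap, because $\sigma=\tau$ there. We obtain a global automorphism with $\theta\tau=\sigma\theta$. Then $\theta^{-1}\varphi$ commutes with the reversal involutions, and Theorem B(1) applies. ∎

*Proof of Theorem B(3).* Let $\varphi:C_0(q')\to C_0(q)$ be an isomorphism and put $\sigma=\varphi\tau'\varphi^{-1}$. By Lemma 5.1, both polar forms are nonzero at the generic point, and $\sigma$ and $\tau$ are admissible there.

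Under the first hypothesis, $\sigma=\tau$ by Lemma 6.1. Under the second, the maps $\theta=\frac12(1+\sigma\tau)$ and $\frac12(1+\tau\sigma)$ are defined on all of $X$. They are mutually inverse automorphisms at the generic point, hence everywhere, and we replace $\varphi$ by $\theta^{-1}\varphi$. In either case, $\varphi$ now commutes with the involutions.

By Lemma 5.1, at the generic point $\varphi$ preserves $F_1$ and multiplies $\operatorname{Pf}$ by a scalar. Since $F_1$ is a subbundle and $X$ is integral, $\varphi$ preserves $F_1$ everywhere. The scalar is locally a unit, because $\operatorname{gr}_1\varphi$ is invertible and $\operatorname{Pf}$ represents 1. Both forms are nonzero over every local ring, so Proposition 4.2 applies. ∎

## 7. Consequences and sharpness

In some situations the filtration in Theorem A can be recovered from less data.

**Corollary 7.1.**

1. *Let $X$ be a smooth polarised projective variety in characteristic 0, and let $n\ge5$. Among forms with $V$ slope-semistable and $2\mu(V)<\deg L$, the algebra $C_0(q)$ alone determines the twisted similarity class. This includes all linear systems of quadrics, where $X=\mathbb P^r$ with $r\ge1$, $V$ is trivial and $L=\mathcal O(1)$.*
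2. *If 2 is a nonzerodivisor on $X$, then $(C_0(q),\tau)$ determines the twisted similarity class of any form of rank 5.*

*Proof.* In part 1, the quotients $\Lambda^{2i}V\otimes L^{-i}$ are semistable, with strictly decreasing slopes $i(2\mu(V)-\deg L)$. So $F$ is the Harder–Narasimhan filtration, which every isomorphism preserves.

In part 2, $F_2=C_0$ and $\tau$ acts trivially on $\operatorname{gr}_2$. Hence $F_1=\{a:a+\tau(a)\in\mathcal O_X\}$.

In both cases Theorem A applies. ∎

The following examples show that the hypotheses of Theorems A and B cannot be omitted.

**The filtration is needed for every $n\ge5$.** Over $\mathbb R$, the definite form $\langle1\rangle^n$ is not similar to the indefinite form $\langle1\rangle^{n-4}\perp\langle-1\rangle^4$. The even Clifford algebra of the first has anticommuting generators $f_1,\dots,f_{n-1}$ of square $-1$. For $i\le4$, replace $f_i$ by $f_i\cdot f_1f_2f_3f_4$. The new generators still anticommute, and these four now have square $+1$. So the two even Clifford algebras are isomorphic.

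**The zero form must be excluded in Theorem B.** In rank 4 there is an isomorphism $\Lambda^{\rm ev}(V,\mathcal O)\cong\Lambda^{\rm ev}(V^*,(\det V)^{-1})$. On $\mathbb P^1$, take $V=\mathcal O(1)\oplus\mathcal O^3$. Then $V^*$ is not a twist of $V$, so the two zero forms are not twisted similar.

**In characteristic 2 it is not enough that $q$ be nowhere zero.** Over $k=\mathbb F_2(a,b)$, the diagonal form $\langle1,a,b,ab\rangle$ is anisotropic and $\langle1,a,b,0\rangle$ is isotropic. Their even Clifford algebras are
$$k[x,y,z]/(x^2-a,\ y^2-b,\ z^2-ab)\qquad\text{and}\qquad k[x,y,z]/(x^2-a,\ y^2-b,\ z^2).$$
These are isomorphic by $z\mapsto z+xy$.

**Theorem A fails for $n=4$.** Let $A=\mathbb C^8$, and let $F_1$ be the kernel of a linear form whose eight coefficients are nonzero and sum to zero. Multiplication induces a nondegenerate symmetric pairing on the six-dimensional space $F_1/\mathbb C$, so $\operatorname{gr}A\cong\Lambda^{\rm ev}\mathbb C^4$. By Lemma 5.1, the only commutative even Clifford algebra of a complex quaternary form is $C_0(0)$, which is not reduced. So $A$ is not an even Clifford algebra.
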